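# Sun systems exist for all admissible orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-sun is a $k$-cycle with a pendant edge at each vertex. We prove that, for all $k\ge3$ and $v>1$, the complete graph $K_v$ decomposes into $k$-suns if and only if $v\ge 2k$ and $4k\mid v(v-1)$. This settles a conjecture of Buratti, Pasotti and Traetta.

## 1. Introduction

A *$k$-sun system* of a graph is a partition of its edges into $k$-suns. A $k$-sun has $2k$ vertices and $2k$ edges. So if $K_v$ has a $k$-sun system and $v>1$, then
$$v\ge 2k\qquad\text{and}\qquad v(v-1)\equiv0\pmod{4k}.$$
We call such $v$ *admissible*. Buratti, Pasotti and Traetta [5] conjectured that these conditions are sufficient.

**Previous results.** The conjecture was known for the following values of $k$:

- $k=3$ [7] and $k=5$ [6];
- $k=4,6,8$ [10];
- $k=10,14$ and powers of $2$ [8];
- all odd primes [5].

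For general odd $k$, the paper [5] reduces the problem to $2k<v<6k$ and settles $v=4k,4k+1$. Wilson's theorem [14] applies when $v$ is sufficiently large in terms of $k$. The packing theorem of Allen, Böttcher, Clemens and Taraz [1] applies when $(2+\eta)k\le v\le Ck$ and $k$ is sufficiently large in terms of $\eta>0$ and $C$.

We prove the whole conjecture, for even and odd $k$, with no exceptions.

**Theorem 1.** *Let $k\ge3$ and $v>1$. Then $K_v$ has a $k$-sun system if and only if $v\ge2k$ and $v(v-1)\equiv0\pmod{4k}$.*

The main work is the range $2k<v<4k$. There we construct a cyclic decomposition of a quotient multigraph of $K_v$ and then split its vertices. Splitting is the amalgamation method of Hilton [9] and Nash-Williams [11]; see [3] for its use with cycles. Using a common divisor of the cycle length and the order is familiar from cycle systems [2].

We use the following published results.

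- **(R1)** [5, Theorem 1.1] Let $k\ge3$ be odd. If $K_v$ has a $k$-sun system for every admissible $v$ with $2k<v<6k$, then it has one for every admissible $v$.
- **(R2)** [6, 7] $K_9$ has a $3$-sun system, and $K_{16}$ has a $5$-sun system.
- **(R3)** [13] Let $k\ge4$ be even. If $a,b\ge k/2$ are even and $k\mid ab$, then $K_{a,b}$ decomposes into $k$-cycles.
- **(R4)** [4] A connected $4$-regular Cayley graph on a finite abelian group decomposes into two Hamilton cycles.
- **(R5)** [11, Lemma 2] Let $\mathcal A,\mathcal B$ be laminar families of subsets of a finite set, and let $q$ be a positive integer. Then some subset $S$ satisfies $\lfloor |A|/q\rfloor\le|S\cap A|\le\lceil |A|/q\rceil$ for all $A\in\mathcal A\cup\mathcal B$. (Laminar means that any two members are disjoint or nested.)

## 2. Preliminaries

We write $[a,b]$ for an interval of integers. For odd $N$, the *length* of a nonzero $d\in\mathbb Z_N$ is the $\ell\in[1,(N-1)/2]$ with $d\equiv\pm\ell$. The length of an edge $xy$ is the length of $x-y$.

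### Parameters

Let $v$ be admissible. Let $n$ be the odd member of $\{v-1,v\}$, and put
$$\epsilon=v-n\in\{0,1\},\qquad g=\gcd(k,n)=2p+1,\qquad h=k/g,\qquad m=n/g=2M+1.$$
The even member of $\{v-1,v\}$ is $n-1+2\epsilon$. Since $\gcd(4h,m)=1$, admissibility gives $n-1+2\epsilon=4ht$ for an integer $t$. Equivalently,
$$gM+p+\epsilon=2ht. \tag{1}$$
The order $2k$ is not admissible, so $n>2k$. It follows that
$$v<4k\ \Longrightarrow\ 2h<m<4h\ \text{ and }\ p+1\le t\le 2p, \tag{2}$$
$$4k\le v<6k\ \Longrightarrow\ 0\le t-g\le p. \tag{3}$$

### Two lemmas

**Lemma 2.** *Let $k$ be odd and let $a,c$ be units of $\mathbb Z_k$. If $a,a+c,\dots,a+(s-1)c$ are nonzero and have distinct lengths, then the edges with these lengths decompose into $s$ Hamilton cycles.*

*Proof.* If $s$ is odd, use $a$ alone for one cycle. Pair the remaining terms consecutively. Each pair generates $\mathbb Z_k$, so (R4) applies. ∎

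For $s\ge3$, put $\Lambda(s)=s$ if $s\equiv0,3\pmod4$, and $\Lambda(s)=s+1$ otherwise. The next lemma combines Rosa's cycle labellings [12] with the ordering of pendant edges used in [5].

**Lemma 3.** *Let $s\ge3$ and $\Lambda=\Lambda(s)$, and let $N$ be odd. Let $d_1\le\dots\le d_s\le(N-1)/2$ be integers greater than $\Lambda$, except that $d_1=s$ is allowed if $\Lambda=s+1$. Then there is an $s$-sun in $\mathbb Z_N$ with pendant lengths $d_1,\dots,d_s$ whose cycle lies in $[0,\Lambda]$ and has lengths $1,\dots,s-1,\Lambda$.*

*Proof.* Put $x=\lfloor s/2\rfloor+\Lambda-s$, so that $s-x$ is positive and even. Delete $x$ from the sequence $\Lambda,s-1,s-2,\dots,1$. Starting at $0$, alternately add and subtract the remaining terms. The terms decrease, so we visit $s$ distinct points of $[0,\Lambda]$. The last point is
$$(\Lambda-s)+(s-x)/2+\lfloor x/2\rfloor=x.$$
Joining it to $0$ gives the required cycle.

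If $\Lambda=s+1$, the walk begins $0,\Lambda,2$ and avoids $1$. In this case reflect it in $[0,\Lambda]$, so that it avoids $s$.

Let $0=c_1<\dots<c_s$ be the vertices of the cycle, and attach $c_i+d_i$ to $c_i$. These leaves are strictly increasing and less than $N$. They all exceed $\Lambda$, except possibly $c_1+d_1=s$, which is then not on the cycle. ∎

## 3. The range $4k\le v<6k$

**Proposition 4.** *$K_v$ has a $k$-sun system for every admissible $v$ with $4k\le v<6k$.*

*Proof.* Take the vertex set $\mathbb Z_n$, with an extra vertex $\infty$ if $\epsilon=1$. Put $u=t-g$, so $0\le u\le p$ by (3). It suffices to prove the following.

**Claim.** *There are $2hu$ lengths in $\mathbb Z_n$, each at least $k+2$, whose edges decompose into $k$-suns.*

Indeed, by (1), exactly $2k-\epsilon$ other lengths remain, and they include $[1,k+1]$. Lemma 3 gives a $k$-sun using each of them once. (If $\epsilon=1$, include an additional pendant edge of length $(n-1)/2$ and replace its leaf by $\infty$.) The $n$ translates of this sun complete the decomposition.

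To prove the claim, assume $u\ge1$. Then $4h<m<6h$. Since $g\ge2u+1$,
$$n-2k-4\ \ge\ 2gh+4hu-5\ \ge\ 8hu+2h-5\ \ge\ um+4h-4.$$
For odd $o$ define
$$\delta(o,\ell)=\frac{n+om}{2}+\ell\equiv\ell\pmod m.$$
This integer lies in $[k+2,n-k-2]$ whenever $|om+2\ell|\le n-2k-4$. In particular it does so if

- (a) $|o|\le u$ and $|\ell|\le2h-2$; or
- (b) $-u\le o\le u-1$ and $1\le\ell\le2h$.

Let $o_1,\dots,o_u$ be the odd integers in $[-u,u-1]$.

**Case $h=1$.** Here $m=5$, $g=k$ and $4u\le k+1$. Thus $5(2u-1)\le3k-4=n-2k-4$. The elements $\delta(o,0)=5(k+o)/2$, for $o=1,3,\dots,2u-1$, therefore have distinct lengths, each at least $k+2$. By Lemma 2, their edges form $u$ Hamilton cycles on each coset of $5\mathbb Z_n$. Attach $a+\delta(o_j,1)$ to each vertex $a$ of the $j$th cycle of each coset. This proves the claim for $h=1$.

For $h\ge2$ we use the following lifting. Let $c_1,\dots,c_h,c'_1,\dots,c'_h\in\mathbb Z_m$ be distinct, and put $c_{h+1}=c_1$. Suppose that $\alpha_i,\beta_i\in\mathbb Z_n$ have $2h$ distinct lengths, that
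$$\alpha_i\equiv c_{i+1}-c_i,\qquad \beta_i\equiv c_i'-c_i\pmod m,$$
and that $\sum\alpha_i$ has order $g$. Joining every $a\equiv c_i\pmod m$ to $a+\alpha_i$ and $a+\beta_i$ gives a $k$-sun. Its translates by $0,\dots,m-1$ partition the edges of these $2h$ lengths. We need $u$ such suns with disjoint sets of lengths.

Put $w=\lceil u/2\rceil$, and let $O$ be the set of the $2w$ odd integers in $[-u,u]$.

**Case $h=2$.** Here $m\ge9$. Split $O$ into $w$ pairs $\{o,o+2\}$. For each pair and each $\ell\in\{1,2\}$, take
$$(c_1,c_2)=(0,\ell),\qquad \alpha_1=\delta(o+2,\ell),\qquad\alpha_2=-\delta(o,\ell).$$
Then $\alpha_1+\alpha_2=m$ has order $g$. Keep $u$ of these $2w$ choices. For the $j$th, take $\beta_1=\delta(o_j,3)$ and $\beta_2=\delta(o_j,4)$.

**Case $h\ge3$.** There is a $2w\times h$ array $(o_{ji})$ whose columns are permutations of $O$ and whose row sums lie in $\{\pm1,\pm2\}$. To construct it, represent $2x-(2w-1)\in O$ by $x\in[0,2w-1]$.

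- For two columns, take the rows $(x,\,2w-1-x-(-1)^x)$.
- For three columns, take $(x,\,x+w,\,2w-2-2x)$ if $x<w$, and $(x,\,x-w,\,4w-1-2x)$ if $x\ge w$.
- For more columns, append pairs of mutually negative columns.

By Lemma 3 there is an $h$-sun in $\mathbb Z_m$ with lengths $1,\dots,2h$. Let its cycle be $(c_1,\dots,c_h)$, with $c_i\in[0,\Lambda(h)]\subseteq[0,2h-2]$, and let its leaves be $c_i+d_i$ with $1\le d_i\le 2h$. For the $j$th sun, $1\le j\le u$, take
$$\alpha_i=\delta(o_{ji},\,c_{i+1}-c_i),\qquad\beta_i=\delta(o_j,d_i).$$
Then $\sum\alpha_i=m(hg+\sigma)/2$ with $\sigma\in\{\pm1,\pm2\}$. This has order $g$, since $g$ is odd.

In the last two cases, (a) and (b) show that all lengths are at least $k+2$. They are distinct: the different second arguments of $\delta$ are nonzero and distinct up to sign modulo the odd number $m$, and no first argument is repeated with the same second argument. ∎

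## 4. The case $v<4k$ and $h=1$

**Proposition 5.** *If $v<4k$ is admissible and $h=1$, then $K_v$ has a $k$-sun system.*

*Proof.* Here $k=2p+1$ and $v=3k+\epsilon$. By (1), $p+\epsilon$ is odd. By (R2) we may assume $k\ge7$, so $j=(p-3-\epsilon)/2$ is a nonnegative integer.

Take the vertex classes $V_i=\{x_i:x\in\mathbb Z_k\}$ for $i=0,1,2$, together with $\infty$ if $\epsilon=1$. Start with the cycle
$$\big(0_0,\ (-1)_1,\ 1_0,\ (-2)_1,\ \dots,\ (-p)_1,\ p_0\big).$$
For $1\le x\le j$, attach $(x-1)_1$ to $(-x)_1$. To every other cycle vertex $x_i$, attach $(2x)_2$. If $\epsilon=1$, replace $p_0$ by $\infty$, which then has one neighbour in each $V_i$.

No difference is repeated within a class or between a pair of classes. Hence the $k$ translates of this sun are edge-disjoint, and they cover all edges at $\infty$.

The uncovered edges between classes form perfect matchings: $1+\epsilon$ on $V_0V_1$, $p+\epsilon$ on $V_0V_2$, and $p+1+j$ on $V_1V_2$. Assign these matchings to the classes as follows.

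| Class | Unused internal differences, up to sign | Assigned matchings |
|---|---|---|
| $V_0$ | $1,2,\dots,p-1+\epsilon$ | $1+\epsilon$ on $V_0V_1$, and $p-2$ on $V_0V_2$ |
| $V_1$ | $2,4,\dots,2(p-j)$ | $j+3+\epsilon=p-j$ on $V_1V_2$ |
| $V_2$ | $1,2,\dots,p$ | $2+\epsilon$ on $V_0V_2$, and $p-2-\epsilon$ on $V_1V_2$ |

By Lemma 2, the uncovered edges in each class split into as many Hamilton cycles as that class has assigned matchings. Each cycle together with one matching is a $k$-sun. ∎

## 5. Outline suns

Let $\mathcal Q$ be a set of *parts* with positive integer weights $|Q|$ summing to $v$. Let $K[\mathcal Q]$ be the multigraph on $\mathcal Q$ with $\binom{|Q|}2$ loops at $Q$ and $|Q||R|$ edges between distinct parts $Q,R$. A loop contributes $2$ to the degree.

An *outline sun* consists of:

- a set $\mathcal C$ of parts of total weight $k$;
- a connected multigraph on $\mathcal C$, the *rim*, in which each $Q$ has degree $2|Q|$;
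- edges from $\mathcal C$ to its complement, called *arcs*, with exactly $|Q|$ at each $Q\in\mathcal C$ and at most $|Q|$ at each $Q\notin\mathcal C$.

We write an arc as $Q\to R$, with *tail* $Q\in\mathcal C$ and *head* $R$.

**Lemma 6.** *If $K[\mathcal Q]$ decomposes into outline suns, then $K_v$ has a $k$-sun system.*

*Proof.* If all weights are $1$, the outline suns are $k$-suns of $K_v$. Otherwise take a part $Q$ of weight $q\ge2$. It suffices to split it into parts $z$ and $Q'$ of weights $1$ and $q-1$, preserving the hypothesis.

Fix an Euler tour of each rim containing $Q$. Its visits to $Q$ divide it into $q$ excursions, each loop at $Q$ being one excursion. Define two laminar families of sets of half-edges at $Q$.

- $\mathcal A$ contains the set of all half-edges of loops and, for each $R\ne Q$, the set of half-edges leading to $R$.
- $\mathcal B$ contains, for each outline sun, the set of its rim half-edges and the set of its arc half-edges. It also contains the pair of end half-edges of each excursion.

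Apply (R5). Move the selected half-edges to $z$ and the others to $Q'$.

Exactly $|R|$ edges now join $z$ to each old part $R\neq Q$. Exactly $q-1$ loop half-edges are selected. No two belong to one loop, since at most one end of an excursion is selected. So all multiplicities are correct.

In an outline sun whose rim contains $Q$, the part $z$ receives one arc and two rim half-edges. Every excursion keeps an end at $Q'$, so the rim stays connected. In any other outline sun, $z$ receives at most one arc, and $Q'$ keeps at most $q-1$. Thus we again have outline suns. ∎

## 6. The case $v<4k$ and $h\ge2$

**Proposition 7.** *If $v<4k$ is admissible and $h\ge2$, then $K_v$ has a $k$-sun system.*

The proof occupies this section. By (2), $p\ge1$ and $M\ge h$.

For each $x\in\mathbb Z_m$ take a part $z_x$ of weight $1$ and a part $Z_x$ of weight $g-1=2p$. If $\epsilon=1$, add a part $\infty$ of weight $1$. An edge $z_xZ_{x+d}$ has *type* $\langle d\rangle$, whether it is a rim edge or an arc in either direction. The length of $z_xz_y$ or $Z_xZ_y$ is that of $xy$ in $\mathbb Z_m$.

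We construct $t$ outline suns with the following total edge counts.

| Edges | Required number |
|---|---|
| loops at the parts $Z_x$ | $p(2p-1)$ |
| type $\langle d\rangle$, for each $d\in\mathbb Z_m$ | $g-1$ |
| $zz$-edges of each length in $[1,M]$ | $1$ |
| $ZZ$-edges of each length in $[1,M]$ | $(g-1)^2$ |
| $\infty z$-edges | $\epsilon$ |
| $\infty Z$-edges | $\epsilon(g-1)$ |

Since $m$ is odd, their translates under $\mathbb Z_m$ then decompose $K[\mathcal Q]$, and Lemma 6 finishes the proof.

### Step 1. Templates in $\mathbb Z_m$

Call the lengths in $[1,h-1]$ *short* and those in $[h,M]$ *long*. Put
$$X=[1,h],\qquad r=\lfloor h/2\rfloor,\qquad r'=h-1-r.$$
Let $W$ be the path $1,h,2,h-1,\dots$ on $X$. It uses each short length once, and its ends are $1$ and $r+1$.

A *pattern* is a set of arcs $x\to f(x)$, $x\in X$, where $f:X\to\mathbb Z_m\setminus X$ is injective. We use the following patterns.

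**Pattern F.** For any long lengths $\ell_1\le\dots\le\ell_h$, take $x\to x+\ell_x$. The heads increase and lie in $[h+1,m-1]$, so $0$ is not a head. The same rule works if some tails are left without arcs.

**Patterns U and U\*.** Take $i\to-i$ for $1\le i\le r'$, and $h+1-i\to h+i$ for $1\le i\le r$. These arcs use each short length once. The remaining tail is $h-r$. Given any long length $\ell$, send it to $h-r+\ell$ if $h$ is odd, and to $h-r-\ell$ if $h$ is even. Modulo $m$, this head lies in $[h+r+1,m-r'-1]$, so it is new.

This is pattern U, in which $0$ is not a head. Its reflection under $x\mapsto h+1-x$ is pattern U\*. The latter contains $1\to0$ and does not have $h+1$ as a head.

**Pattern D.** For small $h$ take
$$\begin{aligned}
h=2:&\quad 1\to3,\ \ 2\to4;\\
h=3:&\quad 1\to-3,\ \ 2\to-1,\ \ 3\to5;\\
h=4:&\quad 1\to0,\ \ 2\to6,\ \ 3\to-1,\ \ 4\to7.
\end{aligned}$$
For $h\ge5$, start with $i\to1-i$ for $1\le i\le r$, and $h-j\to h+j$ for $1\le j\le r'$. These have tails $[1,h-1]$ and use each short length once. Make three changes.

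1. Interchange the heads of the arcs of lengths $r$ and $r+1$. Their indices satisfy $j\in\{i-1,i\}$, so the new lengths $h+j-i$ and $h-1+i-j$ are $h-1$ and $h$ in some order.
2. Add $h\to h+r+1$.
3. Replace the original arc of length $h-1$. For even $h$, replace $r\to1-r$ by $r\to h+r$. For odd $h$, replace $r+1\to h+r$ by $r+1\to h+r+2$.

The heads are distinct integers in $[2-r,0]\cup[h+1,h+r+1]$ for even $h$, and in $[1-r,0]\cup[h+1,h+r+2]$ for odd $h$. As $m\ge2h+1$, this is a pattern.

In all cases pattern D has the following properties.

- **(D1)** It uses each short length other than $r$ once. Its other two arcs have length $h$ or $h+1$. At least one of them has length $h$, and both do if $h=2$.
- **(D2)** For $h=3$ it contains $3\to5$; put $y=4$. For $h\ge4$ it contains $1\to0$; put $y=-r$. In either case, $y$ is not a head unless $m=2h+1$.

A *template* is a path or cycle on $h$ vertices of $\mathbb Z_m$, with an arc from each of them to a distinct outside vertex. A $2$-cycle means a double edge. We use three kinds.

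- A *P-template* is $W$ with a pattern F, U or U\*. Its long lengths may be prescribed arbitrarily.
- A *D-template* is $W$ with the *closing edge* $\{1,r+1\}$ and pattern D. It uses each short length twice.
- A *G-template* uses each short length once, one length $\Lambda$, and any $h$ prescribed lengths in $[\Lambda+1,M]$. For $h\ge3$, put $\Lambda=\Lambda(h)$ and use Lemma 3. For $h=2$, put $\Lambda=2$. Lengths greater than $2$ then exist only if $m=7$, and we take the double edge $\{0,3\}$ with arcs $0\to1$ and $3\to5$.

### Step 2. Using every length $g$ times

Put
$$t_D=\min(t-p,\ g-t),\qquad t_G=t-p-t_D,\qquad q=g-t-t_D=p+1-2t_D-t_G.$$
By (2), we have $t_D\ge1$, $t_G\ge0$, $t_D+t_G\le p$ and $0\le q\le p-1$.

Take $p$ P-templates $P_1,\dots,P_p$, together with $t_D$ D-templates and $t_G$ G-templates. Put $c=\lceil p/2\rceil$. For $i\le p-q$, give $P_i$ pattern F; in particular, $P_1$ has pattern F. For $i>p-q$, give it pattern U\* if $i\le c$, and pattern U otherwise.

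Call one D-template $D_1$. If $\epsilon=1$, delete from it an arc $a\to a'$ of length $h$.

Each short length now occurs $p+q+2t_D+t_G=g$ times. The total number of edges, including arcs, is $2ht-p-\epsilon=gM$. We show that the long edges can be supplied from a stock of $g$ copies of each long length.

If $t_G>0$, then $t_G=2t-p-g$, and (1) gives
$$g(M-h)-ht_G=(h-1)p-\epsilon\ge0. \tag{4}$$
Use the $ht_G$ largest members of the stock as the prescribed lengths of the G-templates. By (4), they all exceed $h$. Moreover:

- If $\Lambda=h+1$, then $h\ge5$ and (4) is at least $g$. The chosen lengths therefore exceed $h+1$, and all $g\ge t_D+t_G$ copies of $h+1$ remain.
- If $\Lambda=h\ge3$, then (4) is at least $p$. So at least $p\ge t_D$ copies of $h+1$ remain.

Thus all further demands for length $h+1$ can be met. This is also clear when $t_G=0$, and there are no such demands when $h=2$.

The D- and G-templates need at most $2t_D+t_G-\epsilon\le p+1-\epsilon$ copies of $h$. Give the rest of the stock to the P-templates. Then
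$$\text{the P-templates have at least } p+\epsilon \text{ arcs of length } h. \tag{5}$$
We distribute these lengths subject to two conditions.

- If $\epsilon=1$, every $P_i$ with pattern F contains $1\to h+1$. This is possible by (5).
- If $\epsilon=0$, $h=2$ and $p$ is odd, then $P_1$ has arcs $1\to3$ and $2\to4$. In this case $gm\equiv1\pmod8$ and $g\equiv3\pmod4$. Hence $m=7$ and $p\ge3$, so (5) again suffices.

### Step 3. Lifting the templates

For each length, call one of its $g$ edges *parallel* and the others *crossed*, as follows.

- For the short lengths, the parallel edges are those of $W$ in $D_1$.
- For length $h$ and $\epsilon=0$, choose an arc of $D_1$.
- For length $h$, $\epsilon=1$ and odd $p$, choose the arc $1\to h+1$ of $P_1$.
- For length $h$, $\epsilon=1$ and even $p$, choose any edge that is not the arc with tail $1$ in some $P_i$. This is possible because $g>p$.
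- For the other lengths, choose arbitrarily.

Replace each edge or arc $xx'$ by $g-2$ copies of $Z_xZ_{x'}$ together with
$$z_xz_{x'},\ Z_xZ_{x'}\quad\text{if it is parallel},\qquad\qquad z_xZ_{x'},\ Z_xz_{x'}\quad\text{if it is crossed}.$$
Arcs keep their directions. We keep the names $P_i$ and $D_1$ for the lifted objects. The counts of $zz$-edges, non-loop $ZZ$-edges and types $\langle d\rangle$ with $d\ne0$ are now as required.

The lift of a pattern consists of $g-2$ *layers*, each a copy of the pattern on the parts $Z_x$, and a *frame* formed by the other arcs. Each part is a head at most once in each layer and at most once in the frame. So replacing a layer by a copy of any other pattern preserves the degree conditions on arcs.

Next we complete the rim of each $P_i$. At each end $x\in\{1,r+1\}$ of $W$, add the edge $z_xZ_x$ and $p-1$ loops at $Z_x$. Also add one edge $Z_1Z_{r+1}$. All rim degrees are now correct, and type $\langle0\rangle$ occurs $2p=g-1$ times.

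We now have $p$ too few loops and $p$ too many $ZZ$-edges of length $r$. In $D_1$, remove $2\lfloor p/2\rfloor$ of the $2p-1$ copies of $Z_1Z_{r+1}$ over the closing edge. Add $\lfloor p/2\rfloor$ loops at each of $Z_1$ and $Z_{r+1}$. This preserves degrees.

Every rim is connected. Its $Z$-parts are connected by $ZZ$-edges, and each $z_x$ reaches a $Z$-part because the underlying path or cycle has a crossed edge.

Only two defects can remain.

- **(I)** If $\epsilon=1$, the edges at $\infty$ are missing, and $D_1$ has no arcs from $z_a$ or $Z_a$.
- **(II)** If $p$ is odd, there is one loop too few and one $ZZ$-edge of length $r$ too many.

### Step 4. Inserting $\infty$

Skip this step if $\epsilon=0$. Otherwise we shall add two arcs to each $P_i$, according to the following table. The pattern named is that of the frame. The last two rows override the first.

| Member | New arcs |
|---|---|
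| $i\le c$, pattern F | $Z_1\to z_1,\quad Z_h\to z_0$ |
| $i\le c$, pattern U\* | $Z_1\to z_1,\quad Z_h\to z_{h+1}$ |
| $i>c$ | $Z_{h-1}\to z_0,\quad Z_h\to\infty$ |
| $i=1$, $p$ odd, $h\ge3$ | $Z_1\to z_1,\quad Z_{h-1}\to z_0$ |
| $i=1$, $p$ odd, $h=2$ | $Z_2\to z_1,\quad Z_1\to z_0$ |

The two tails in each row are distinct.

**Making room.** The member $P_1$ has $2p-1$ F-layers. Exchange one of them with a layer of each other $P_i$. Mark one F-layer in every $P_i$, and declare the two tails given by the table *vacant* in that layer.

Pool the lengths of all long arcs in the layers of $P_1,\dots,P_p$. By (5), the pool contains at least $(2p-1)(p+1)\ge2p$ copies of $h$. Remove $2p$ of them. Rebuild the layers from the remaining pool, leaving the $2p$ vacant tails without arcs. This is possible because F, U and U\* accept arbitrary long lengths.

Add $2p$ arcs $Z_a\to Z_{a'}$ to $D_1$. These have length $h$, so no edge count has changed.

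**Insertion.** In $P_1,\dots,P_c$, replace the part $z_1$ by $\infty$. Then add the arcs in the table. Finally, add to $D_1$ the arc $z_a\to\infty$ if $p$ is even, and $z_a\to z_{a'}$ if $p$ is odd.

All vacancies are filled. Each new head of weight $1$ is otherwise unused in its member: $z_1$ has just been removed, F and U avoid $0$, and U\* avoids $h+1$. Hence all $t$ members are outline suns.

**Counting.** If $p$ is even, there are $3c+(p-c)=2p$ edges $\infty Z$, and one edge $\infty z$ in $D_1$. If $p$ is odd, there are $(3c-1)+(p-c)=2p$ edges $\infty Z$, and one edge $\infty z$ in $P_1$. These are the required numbers.

Each replacement of $z_1$ removes three edges from the other counts.

1. It removes the arc from $z_1$. This normally has type $\langle h\rangle$ for pattern F and type $\langle-1\rangle$ for pattern U\*, and the second new arc in the same member restores it. For $P_1$ with $p$ odd, it is a $zz$-edge of length $h$, restored by $z_a\to z_{a'}$.
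2. It removes the rim edge $z_1Z_h$, of type $\langle h-1\rangle$. The new arcs $Z_{h-1}\to z_0$ restore these. Their number is $p-c=c$ for even $p$, and $p-c+1=c$ for odd $p$.
3. It removes the rim edge $z_1Z_1$, of type $\langle0\rangle$. The arc $Z_1\to z_1$ restores it, except in the last row of the table.

So defect (I) is removed. If $h=2$ and $p$ is odd, we have introduced one further defect.

- **(III)** There is one edge of type $\langle0\rangle$ too few and one of type $\langle1\rangle$ too many.

### Step 5. The last loop

If $p$ is even, the construction is complete. Assume $p$ is odd.

**Case $h=2$.** If $\epsilon=1$, defects (II) and (III) are present. If $\epsilon=0$, we first create defect (III). Here $m=7$, and $P_1$ comes from the crossed arcs $1\to3$ and $2\to4$. In $P_1$, replace
$$z_2Z_2,\quad z_2Z_1,\quad z_2\to Z_4\qquad\text{by}\qquad z_0Z_2,\quad z_0Z_1,\quad z_0\to Z_{-1}.$$
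The parts $z_0$ and $Z_{-1}$ were unused, so this is still an outline sun. The types $\langle0\rangle,\langle-1\rangle,\langle2\rangle$ have become $\langle2\rangle,\langle1\rangle,\langle-1\rangle$, which gives (III).

For either value of $\epsilon$, now replace $z_1Z_2$ and one copy of $Z_1Z_2$ in the rim of $D_1$ by $z_1Z_1$ and a loop at $Z_2$. This removes both (II) and (III).

**Case $h\ge3$.** Let $y$ be as in (D2). We first arrange that $D_1$ contains a D-layer and has at most $g-2$ arcs into $Z_y$. This already holds if $m>2h+1$.

Suppose $m=2h+1$. Then (1) gives $h\mid p+\epsilon$, so $p\ge3$. Hence $P_1$ has an F-layer with no vacant tail. All its arcs have length $h=M$. Replace it by the layer that maps $X$ increasingly onto $[h+1,2h+1]$ with the residue $y$ omitted. All arcs of this layer also have length $h$. Exchange it with one of the $g-2\ge2$ layers of $D_1$. This gives the desired arrangement without changing any count.

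We now modify $D_1$.

- For $h=3$, replace one copy each of $Z_1Z_2$ and $Z_2Z_3$ by $Z_1Z_3$ and a loop at $Z_2$. (Step 3 left $p$ copies of $Z_1Z_2$.) Replace one arc $Z_3\to Z_5$ by $Z_3\to Z_4$.
- For $h\ge4$, let $xw$ and $wx'$ be the consecutive edges of $W$ of lengths $r+1$ and $r$, so that $|x-x'|=1$. Replace one copy each of $Z_xZ_w$ and $Z_wZ_{x'}$ by $Z_xZ_{x'}$ and a loop at $Z_w$. Replace one arc $Z_1\to Z_0$ by $Z_1\to Z_{-r}$.

In both cases the net effect is to add one loop and remove one $ZZ$-edge of length $r$. This removes (II), and $Z_y$ receives at most $g-1$ arcs.

All changes to the rim of $D_1$ in this step preserve degrees. They also preserve connectivity. Every edge of $W$ was parallel in $D_1$, so it had $g-1\ge2$ copies on the $Z$-parts, and at most one has been removed. The $z$-parts are still joined along $W$, and the edge $z_{r+1}Z_1$ remains.

We have obtained $t$ outline suns with the required counts. This proves Proposition 7. ∎

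**Example.** For $(k,v)=(6,16)$ we have $(g,h,m,t)=(3,2,5,2)$. The construction gives the following two outline suns, to be developed modulo $5$.

- $P_1$ has rim $\infty Z_1,\ \infty Z_2,\ z_2Z_1,\ z_2Z_2$ and two copies of $Z_1Z_2$. Its arcs are $\infty\to z_3$, $z_2\to Z_4$, $Z_1\to Z_3$, $Z_1\to z_0$, $Z_2\to z_4$ and $Z_2\to z_1$.
- $D_1$ has rim $z_1z_2,\ z_1Z_1,\ z_2Z_1$, two copies of $Z_1Z_2$ and a loop at $Z_2$. Its arcs are $z_1\to z_3$, $z_2\to Z_4$, $Z_2\to z_4$, $Z_2\to Z_4$ and two copies of $Z_1\to Z_3$.

## 7. Proof of Theorem 1

Necessity was noted in the introduction. Propositions 4, 5 and 7 give a $k$-sun system for every $k\ge3$ and every admissible $v<6k$. For odd $k$, (R1) completes the proof.

Let $k$ be even, and use induction on $v$. If $v\ge6k$ is admissible, then so is $v'=v-4k$. Let $e\in\{0,1\}$ be the residue of $v'$ modulo $4$. Then $K_v$ is the edge-disjoint union of
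$$K_{v'},\qquad K_{4k+e},\qquad K_{4k,\,v'-e}.$$
The first graph has a $k$-sun system by induction, and the second by Proposition 4.

For the third we use the doubling construction of [5]. By (R3), $K_{2k,(v'-e)/2}$ decomposes into $k$-cycles. Replace every vertex $x$ by two vertices $x,\bar x$, and every edge by $K_{2,2}$. This gives $K_{4k,v'-e}$. Each cycle $(x_1,\dots,x_k)$ becomes the edge-disjoint union of two $k$-suns. One has cycle $(x_1,\dots,x_k)$ and pendant edges $x_i\bar x_{i+1}$. The other has cycle $(\bar x_1,\dots,\bar x_k)$ and pendant edges $\bar x_ix_{i+1}$. Hence the third graph also has a $k$-sun system. ∎
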